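# A Short Proof of the Cell-Probe Lower Bound for Prefix Sums

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof that a data structure which stores $n$ bits and answers prefix sum (rank) queries with $q$ probes to cells of $\lg n$ bits must occupy

$$n - 1 + n/\lg^{O(q)} n$$

bits. The bound is due to Viola (2009) for non-adaptive probes, and to Pătraşcu and Viola (SODA 2010) for adaptive ones. Our proof covers both cases. We overwrite a few cells with noise, and observe that certain majority bits of the input can be guessed both from the old contents of a few cells and from the damaged memory. The only tools are averaging and the basic rules of entropy. No estimate on the binomial distribution is needed.

# 1 Introduction

A data structure for prefix sums encodes a string $x \in \{0,1\}^n$ so that each value $\text{Sum}(i) := x_1 + \dots + x_i$ can be found by probing a few memory cells. Its *redundancy* $r$ is the number of bits it uses beyond $n$. Pătraşcu [Păt08] showed that the redundancy can decrease exponentially with the number $q$ of probes, and Yu [Yu19] obtained $r = \lceil n/\lg^{\Omega(q)} n\rceil$ in the cell-probe model for the whole range of $q$. The matching lower bound for non-adaptive probes is the main theorem of [Vio09].

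**Theorem 1.1** (Lower bound for prefix sums [Vio09]). *There is an absolute constant $A$ such that the following holds for all $n \ge 3$. If $\{0,1\}^n$ is stored in $[n]^u$ and every query $\text{Sum}(i)$ is answered with $q$ non-adaptive probes, then*

$$u \cdot \lg n \ge n - 1 + n/\lg^{A \cdot q} n.$$

Logarithms are in base 2. The condition $n \geq 3$ only rules out the degenerate case $\lg n \le 1$.

We give a new and simpler proof of this theorem. Without further work, the proof handles adaptive probes and cells of any size. For cells of $w \ge \lg n$ bits, this recovers the extension of Theorem 1.1 by Pătraşcu and Viola [Păt09, PV10].

**Theorem 1.2** (Adaptive probes). *If $\{0,1\}^n$ is stored in $u$ cells of $w \ge 1$ bits and every query $\text{Sum}(i)$ is answered with $q$ adaptive probes, then*

$$u \cdot w \ge n - 1 + n/(25qw)^{400q}.$$

## 1.1 Techniques

Take a uniform input $x$ and cut it into $k$ equal blocks. We define two random variables:

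- $T$, the contents of $qk$ cells that suffice to compute all the block sums;
- $\tilde y$, the memory after almost all of these $qk$ cells have been overwritten with random values.

For a suitable $k \geq n/(2qw)^{O(q)}$, we bound their mutual information from both sides:

$$k/10 \;\le\; I(T;\tilde y) \;\le\; r + k/20. \tag{1}$$

It follows that $r \ge k/20$.

**The upper bound in (1).** Together, $T$ and $\tilde y$ determine both the input and the noise. Their total length exceeds the entropy of the input and the noise only by $r$ plus the length of the cells of $T$ that were not overwritten. This excess bounds the information they can share.

**The lower bound in (1).** In each block we mark a window of half the block's length, and consider the majority of the bits in the window. These $k$ majorities are uniform and independent. Each agrees with the majority of its whole block with probability $3/4$, so $T$ predicts them. Each can also be computed from two prefix sums. We choose the block length and the windows so that these queries rarely touch an overwritten cell, and so $\tilde y$ predicts the majorities as well. Two variables that predict the same $k$ bits this well must share $\Omega(k)$ bits of information.

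**Comparison with earlier proofs.** The proof in [Vio09] combines a separator lemma, a stretcher lemma, two information-theoretic lemmas, and concentration and anti-concentration bounds for sums of bits. A later proof [Vio23] goes through a lower bound for sampling. We use none of these ingredients.

The closest proof to ours, and the simplest earlier one we know, is that of Pătraşcu and Viola [Păt09, PV10]. We take from it the evenly spaced queries at geometrically related scales, the comparison with a shifted copy of these queries, the recording of cells by content without addresses, and the principle that a succinct structure cannot store the same information twice.

As presented in [Păt09], that proof has three components. The first is a correlation lemma, based on the asymptotics of the entropy of the binomial distribution. Because the set of queries that avoid given cells depends on the input, this lemma must also hold after conditioning on an event of exponentially small probability. The second is a six-part encoding of the input. The third is an induction on data structures with "published bits."

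Here majority bits replace the first component, and the only fact we need about them follows from symmetry. Noise replaces the second: we run *all* queries on the damaged memory and accept some wrong answers, so we never describe or condition on the set of queries that succeed. The induction becomes a single averaging step over epochs of cells, in the style of Fredman and Saks [FS89].

For non-adaptive probes one could delete the cells instead of overwriting them. Liu and Yu [LY20, §2] discuss deletion, and explain that with adaptive probes the addresses of the deleted cells can leak information. Overwriting avoids this problem. The device of resampling the variables read by a decision tree is borrowed from O'Donnell, Saks, Schramm, and Servedio [OSSS05].

**Organization:** Section 2 states three lemmas and derives both theorems from them. Section 3 proves the lemmas. Section 4 mentions an open problem.

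# 2 Lower bound for prefix sums

We begin with the model.

**Definition 2.1** (Data structure for prefix sums). *Let $\Sigma$ be a finite alphabet and $w := \lg|\Sigma| \ge 1$, not necessarily an integer. A data structure with $u$ cells and $q$ probes consists of a map $Enc : \{0,1\}^n \to \Sigma^u$ and decision trees $d_1, \dots, d_n$ on $\Sigma^u$, each reading at most $q$ cells, such that*

$$d_i(Enc(x)) = \text{Sum}(i)$$

*for all $x$ and $i$. Its redundancy is $r := uw - n$.*

Non-adaptive structures are the special case in which each tree reads a fixed set of cells. The prefix sums determine $x$, so $Enc$ is injective and $r \ge 0$. Also $q \ge 1$, since $\text{Sum}(1)$ is not constant.

We write $H$ for entropy and $I(U;V) := H(U) + H(V) - H(U,V)$ for mutual information. An *adaptive order* assigns to each $y \in \Sigma^u$ an ordering $c_1, \dots, c_u$ of the cells in which every address $c_j$ is determined by the earlier contents $y_{c_1}, \dots, y_{c_{j-1}}$.

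The first lemma gives the upper bound in (1).

**Lemma 2.2** (Noise). *Let $y$ be uniform in a subset of $\Sigma^u$ of size $2^n$, and let $r := uw - n$. Fix an adaptive order and integers $0 \le t' \le t \le u$. Let $T := (y_{c_1}, \dots, y_{c_t})$, and let $\tilde y$ be $y$ with the cells $c_{t'+1}, \dots, c_t$ overwritten by a uniform string $z \in \Sigma^{t-t'}$ independent of $y$. Then*

$$I(T;\tilde y) \le r + t'w.$$

The other two lemmas give the lower bound. Let $\text{Maj}(v)$ be $1$ if more than half of the bits of $v$ are ones, and $0$ otherwise.

**Lemma 2.3** (Majority). *Let $h$ be odd, let $v$ be uniform in $\{0,1\}^{2h}$, and let $W \subseteq [2h]$ have size $h$. Then $\Pr[\text{Maj}(v|_W) \ne \text{Maj}(v)] = 1/4$.*

Say that a random variable $U$ *guesses* a random string $b \in \{0,1\}^k$ *with error $\delta$* if some function of $U$ has expected Hamming distance at most $\delta k$ from $b$.

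**Lemma 2.4** (Two guesses). *Let $b$ be uniform in $\{0,1\}^k$. If $U$ guesses $b$ with error $1/4$ and $V$ guesses $b$ with error $1/100$, then $I(U;V) \ge k/10$.*

## 2.1 Proof of lower bound

We prove Theorem 1.2 first. Let $L := 400q$, and let $K$ be the least odd integer that is at least $20qw$. Then $K \le 22qw$, and so $80K^L \le (25qw)^{400q}$. It is therefore enough to show that

$$r + 1 \ge n/(80K^L). \tag{2}$$

This is clear if $n < 2K^L$, so assume $n \ge 2K^L$. Let $x$ be uniform in $\{0,1\}^n$ and let $y := Enc(x)$.

*Epochs:* For $\ell = 1, \dots, L+1$, let $k_\ell := \lfloor n/(2K^\ell) \rfloor$ be the number of multiples of $2K^\ell$ in $[n]$, and let $t_\ell := qk_\ell$. Note that $k_{\ell+1} \le k_\ell/K$ and $t_\ell \le qn/K \le n/w \le u$.

Run all $n$ queries on $y$: first the multiples of $2K^{L}$, then the remaining multiples of $2K^{L-1}$, and so on, ending with all the other queries. List the cells in the order in which they are first probed, and append the unprobed cells by increasing address. This is an adaptive order $c_1, \dots, c_u$. The first $k_\ell$ queries probe at most $t_\ell$ cells. Hence, for $\ell \le L$,

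$$y_{c_1}, \dots, y_{c_{t_\ell}} \text{ determine } \text{Sum}(i) \text{ for every multiple } i \text{ of } 2K^\ell. \tag{3}$$

For $\ell = 1, \dots, L$, *epoch $\ell$* is the set of cells $c_j$ with $t_{\ell+1} < j \le t_\ell$. The epochs are disjoint, so on any input each query probes cells in at most $q$ of them. By averaging, we can fix $\ell$ so that the expected number of queries that probe epoch $\ell$ is at most $qn/L = n/400$. Call these queries *spoiled*, and set $h := K^\ell$ and $k := k_\ell \geq 1$. Then $h$ is odd, and $n < 2h(k+1) \le 4hk$.

*Noise:* Let $T$ and $\tilde y$ be as in Lemma 2.2, with $t := t_\ell$ and $t' := t_{\ell+1}$. Thus $\tilde y$ is $y$ with epoch $\ell$ overwritten. Since $t'w \le qwk/K \le k/20$, the lemma gives

$$I(T;\tilde y) \le r + k/20. \tag{4}$$

A query that is not spoiled reads the same values in $\tilde y$ as in $y$, so it returns the correct answer on $\tilde y$.

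*Windows:* For $j \in [k]$, block $j$ is the interval $(a_j, a_j + 2h]$, where $a_j := 2h(j-1)$. For a shift $s \in [h]$, the *window* of block $j$ is the subinterval $(a_j + s,\, a_j + s + h]$. The sum of $x$ over the window is the difference of the answers to its two *endpoint queries* $a_j + s + h$ and $a_j + s$.

Every query is an endpoint for at most one pair $(j,s)$. By averaging, we can fix $s$ so that the expected number of windows with a spoiled endpoint is at most

$$n/(400h) \le k/100.$$

Let $b_j$ be the majority of the bits of $x$ in the window of block $j$. The windows are disjoint and have odd length, so $b = (b_1, \dots, b_k)$ is uniform in $\{0,1\}^k$.

*Two guesses:* By (3), $T$ determines the sum of each block, and hence its majority. So $T$ guesses $b$ with error $1/4$, by Lemma 2.3.

To guess $b_j$ from $\tilde y$, run the two endpoint queries on $\tilde y$, and output $1$ if the difference of the answers exceeds $h/2$, and $0$ otherwise. This is correct unless an endpoint is spoiled, so $\tilde y$ guesses $b$ with error $1/100$.

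Lemma 2.4 now gives $I(T;\tilde y) \ge k/10$. Together with (4), this yields

$$r \ge k/20 \ge n/(80h) \ge n/(80K^L),$$

which proves (2) and Theorem 1.2. $\square$

*Theorem 1.1:* Take $\Sigma := [n]$, so that $w = \lg n > 3/2$, and let $A := 4000$. If $q \ge w$, then $w^{Aq} \ge 2^q \ge n$, and the claim follows from $r \ge 0$. Otherwise $25qw \le 25w^2 \le w^{10}$, and the claim follows from Theorem 1.2. $\square$

# 3 Lemmas

It remains to prove the three lemmas. Besides the chain rule, we use only that entropy is subadditive, is not increased by conditioning or by applying a function, and is at most the logarithm of the support size [CT06, Chapter 2].

*Proof of Lemma 2.2 (Noise).* Because the order is adaptive, $T$ determines the addresses $c_1, \dots, c_t$ one after the other. So from $T$ and $\tilde y$ we can read off $z$ at the addresses $c_{t'+1}, \dots, c_t$, and then recover $y$ by writing the old contents back. Hence

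$$H(T,\tilde y) \ge H(y,z) = n + (t-t')w.$$

On the other hand, $H(T) \le tw$ and $H(\tilde y) \le uw = n + r$. Therefore

$$I(T;\tilde y) \le tw + (n + r) - n - (t-t')w = r + t'w. \qquad \square$$

*Proof of Lemma 2.3 (Majority).* Let $\alpha$ and $\beta$ be the majorities of $v$ inside and outside $W$. Since $h$ is odd, they are independent uniform bits. If $\alpha = \beta$, then both equal $\text{Maj}(v)$. If $\alpha \ne \beta$, then exactly one of them differs from $\text{Maj}(v)$. So

$$\Pr[\alpha \ne \text{Maj}(v)] + \Pr[\beta \ne \text{Maj}(v)] = \Pr[\alpha \ne \beta] = 1/2.$$

Exchanging the bits inside $W$ with those outside shows that the two terms on the left are equal. $\square$

*Proof of Lemma 2.4 (Two guesses).* We first recall Fano's argument. Let $H_2$ be the binary entropy function. Suppose that $U$ guesses $b$ with error $\delta \le 1/2$, and let $e \in \{0,1\}^k$ mark the wrong guesses. Since $U$ and $e$ determine $b$, and $H_2$ is concave and increasing on $[0,1/2]$,

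$$H(b \mid U) \le H(e) \le \sum_{j \le k} H_2(\Pr[e_j = 1]) \le k \cdot H_2(\delta).$$

In our setting this gives $H(b \mid U) \le k H_2(1/4) \le 0.812\,k$ and $H(b \mid V) \le k H_2(1/100) \le 0.081\,k$.

By the chain rule, $H(U \mid V) \le H(b \mid V) + H(U \mid b)$. Subtracting both sides from $H(U)$ gives

$$I(U;V) \ge I(U;b) - H(b \mid V) = k - H(b \mid U) - H(b \mid V) \ge k/10. \qquad \square$$

# 4 Open problems

Lemma 2.2 makes no reference to prefix sums, so it may be useful for other problems. One candidate is range minimum queries, where the known lower bounds [LY20, Liu21] do not quite match the upper bound. The informative queries there depend on the input, so the fixed blocks and windows used above would need a replacement.

# References

[CT06] Thomas Cover and Joy Thomas. *Elements of Information Theory*. Wiley, second edition, 2006.

[FS89] Michael Fredman and Michael Saks. The cell probe complexity of dynamic data structures. In *STOC*, 1989.

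[Liu21] Mingmou Liu. Nearly tight lower bound for range minimum query via probe-by-probe information accounting. arXiv:2111.02318.

[LY20] Mingmou Liu and Huacheng Yu. Lower bound for succinct range minimum query. In *STOC*, 2020. arXiv:2004.05738.

[OSSS05] Ryan O'Donnell, Michael Saks, Oded Schramm, and Rocco Servedio. Every decision tree has an influential variable. In *FOCS*, 2005.

[Păt08] Mihai Pătraşcu. Succincter. In *FOCS*, 2008.

[Păt09] Mihai Pătraşcu. A lower bound for succinct rank queries. arXiv:0907.1103, 2009.

[PV10] Mihai Pătraşcu and Emanuele Viola. Cell-probe lower bounds for succinct partial sums. In *SODA*, 2010.

[Vio09] Emanuele Viola. Cell-probe lower bounds for prefix sums. arXiv:0906.1370, 2009.

[Vio23] Emanuele Viola. New sampling lower bounds via the separator. In *CCC*, 2023.

[Yu19] Huacheng Yu. Optimal succinct rank data structure via approximate nonnegative tensor decomposition. In *STOC*, 2019. arXiv:1811.02078.
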